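\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\tn}{T^{\mathit{nd}}}
\newcommand{\lar}{\leftarrow}
\newcommand{\At}{\mathit{At}}
\newcommand{\hd}{\mathit{hd}}
\newcommand{\bd}{\mathit{bd}}
\newcommand{\hs}{\mathit{hset}}
\newcommand{\ca}{\mathit{ca}}
\newcommand{\mca}{\mathit{mca}}
\newcommand{\n}{\mathbf{not}}

\begin{document}

\title{A short proof of the embedding theorems for logic programs with
monotone cardinality atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the main result of Marek,
Niemel\"a and Truszczy\'nski on {\em mca-programs}: these programs
(1) extend normal programs, (2) are equivalent to the cardinality-atom
programs of Niemel\"a, Simons and Soininen, and (3) capture the possible
models of disjunctive programs. We show that all four semantics are
given by one condition, which refers only to classical truth and to the
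atoms occurring in heads. Each translation is then verified by a
classical equivalence of clauses. We also correct a degenerate case in
one of the original translations.
\end{abstract}

\section{Introduction}

We study {\em mca-programs}, in which heads and body literals are formed
from statements $kX$, read as ``at least $k$ atoms of $X$ hold''. Marek,
Niemel\"a and Truszczy\'nski \cite{mnt03} defined their stable models by
means of nondeterministic computations. The main result of that paper,
its Theorems 4--7, relates mca-programs to normal programs \cite{gl88},
to programs with cardinality atoms \cite{nss99}, and to disjunctive
programs under the possible-model semantics \cite{si94}. We prove all of
it from the definitions, for finite and infinite programs alike.

The difficulty is that the four semantics are defined in different
terms: by computations, by two different reducts, and by split programs.
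The results are stated without proof in \cite{mnt03}. The journal
version \cite{mnt08} treats abstract constraints, and builds a theory of
Horn programs and their computations before it turns to the
translations. Liu and Truszczy\'nski \cite{lt06} develop that theory
further. It yields a description of stable models by ``$M$-maximal
models'' of the reduct, which is the earlier result closest to our
Theorem~\ref{main}.

Our proof rests on one observation. To test whether $M$ is stable, one
applies a reduct only to sets $N\subseteq M$. Whichever reduct is used,
the clauses that fire at $N$ come from those clauses of the program
whose bodies are classically true in both $N$ and $M$. The reducts can
therefore be eliminated, and the four definitions become the same
condition. That condition does not depend on how a body is written, so
the translations can be checked without looking at a reduct or a
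computation. Computations occur in a single proof, which needs no
preliminary theory of Horn programs.

The condition is a form of the unfounded-set test \cite{vrs91,sz90} for
stable models of normal programs. The idea of selecting the clauses with
true bodies and leaving those bodies intact is due to Faber, Leone and
Pfeifer \cite{flp04}. Our contribution is the direct and uniform proof
obtained by combining these ideas.

\section{Programs with monotone cardinality atoms}\label{defs}

We recall the definitions of \cite{mnt03}. Fix a nonempty set $\At$ of
atoms. An {\em mc-atom} $kX$ consists of a finite set $X\subseteq\At$
and an integer $k$ with $0\leq k\leq |X|$. It is true in $M\subseteq\At$
if $|M\cap X|\geq k$; otherwise $\n(kX)$ is true in $M$. An {\em
mca-program} is a set of clauses
\begin{equation}\label{clause}
r=\quad kX\lar k_1X_1,\ldots,k_mX_m,\n(l_1Y_1),\ldots,\n(l_nY_n).
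\end{equation}
We also allow {\em constraint clauses}, whose head is empty and counts
as false.

The following notation applies to every kind of program in this paper.
A clause $r$ has a head $\hd(r)$ and a body $\bd(r)$, the latter read as
a conjunction. Its {\em head set} $\hs(r)$ is the set of atoms occurring
in the head. For a program $P$, we put
\[
\hs(P)=\bigcup_{r\in P}\hs(r),\qquad
P(M)=\{r\in P\colon M\models\bd(r)\}.
\]
The clauses in $P(M)$ are {\em $M$-applicable}. The set $M$ is a {\em
model} of $P$, written $M\models P$, if it satisfies all their heads. A
model $M$ is {\em supported} if $M\subseteq\hs(P(M))$.

Let $P$ be an mca-program without constraint clauses. Its one-step
provability operator is
\[
\tn_P(N)=\{N'\subseteq\hs(P(N))\colon
   N'\models\hd(r)\mbox{ for all }r\in P(N)\}.
\]
Thus, the definition of a supported model in \cite{mnt03}, namely
$M\in\tn_P(M)$, is the one just given. If $P$ is {\em Horn}, that is,
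free of $\n$, a {\em $P$-computation} is a sequence
$\emptyset=N_0\subseteq N_1\subseteq\cdots$ with
$N_{i+1}\in\tn_P(N_i)$ for all $i\geq 0$. The unions of $P$-computations
are the {\em derivable models} of $P$.

To form the {\em reduct} $P^M$, keep the clauses of $P$ whose negative
literals are all true in $M$, and delete those literals. The set $M$ is
a {\em stable model} of $P$ if it is a derivable model of $P^M$. When
constraint clauses are present, the stable (supported) models are those
stable (supported) models of the other clauses that satisfy the
constraints.

We need one elementary fact. Consider a Horn program in which every head
is a single atom, written $a$ or $1\{a\}$. It has the model $\At$, and
the intersection of all its models is a model: a body true in the
intersection is true in each model, and then so is the head. Hence the
program has a least model, and {\em $M$ is that least model if and only
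if $M$ is the only model among the subsets of $M$.}

\section{Stable models and founded models}

We now state the condition shared by the four semantics.

\begin{definition}
For a program $P$ and sets of atoms $N\subseteq M$, let
\[
P(N,M)=P(N)\cap P(M),\qquad G_{P,M}(N)=M\cap\hs(P(N,M)).
\]
The set $N$ is {\em closed} (for $P$ and $M$) if $G_{P,M}(N)\subseteq N$.
A model $M$ of $P$ is {\em founded} if its only closed subset is $M$
itself.
\end{definition}

Note that $M$ is always closed. Say that programs $P$ and $Q$, possibly
of different kinds, {\em match} if they have the same models and
$\hs(P(N,M))=\hs(Q(N,M))$ for every model $M$ and every $N\subseteq M$.
By definition, matching programs have the same founded models. Taking
$N=M$ shows that they also have the same supported models.

Every body in this paper is a conjunction of {\em lower bounds}, such as
$a$ or $kX$, whose truth passes to supersets, and {\em upper bounds},
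such as $\n(a)$ or $\n(kX)$, whose truth passes to subsets. So, for
$r\in P$ and $N\subseteq M$,
\begin{equation}\label{key}
r\in P(N,M)\quad\Longleftrightarrow\quad
\begin{array}{l}
N\mbox{ satisfies the lower bounds in }\bd(r)\mbox{, and}\\
M\mbox{ satisfies the upper bounds in }\bd(r).
\end{array}
\end{equation}

\begin{theorem}\label{main}
The stable models of an mca-program $P$ are its founded models.
\end{theorem}

\begin{proof}
Both notions require the constraint clauses to be satisfied, and these
clauses have empty head sets. So we may assume that $P$ has none. Fix
$M$ and write $G$ for $G_{P,M}$.

By (\ref{key}), $P(N,M)$ and $G(N)$ grow with $N$. As a body mentions
finitely many atoms, every chain
$\emptyset=N_0\subseteq N_1\subseteq\cdots$ of subsets of $M$ satisfies
\begin{equation}\label{union}
\textstyle P(\bigcup_i N_i,M)=\bigcup_i P(N_i,M).
\end{equation}
Again by (\ref{key}), the $N_i$-applicable clauses of $P^M$ are the
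clauses of $P(N_i,M)$ with their negative literals deleted. Thus, such a
chain is a $P^M$-computation if and only if, for every $i$,
\begin{equation}\label{step}
N_{i+1}\subseteq G(N_i)\quad\mbox{and}\quad
N_{i+1}\models\hd(r)\mbox{ for all }r\in P(N_i,M).
\end{equation}

Let $M$ be stable, that is, the union of a chain satisfying
(\ref{step}). By (\ref{union}), each $r\in P(M)$ lies in some
$P(N_i,M)$. Its head is true in $N_{i+1}$, and so in $M$. Hence
$M\models P$. If $N$ is closed and $N_i\subseteq N$, then
$N_{i+1}\subseteq G(N_i)\subseteq G(N)\subseteq N$. So a closed set
contains every $N_i$ and equals $M$.

Conversely, let $M$ be a founded model. Since $G$ is monotone, the sets
$N_i=G^i(\emptyset)$ form a chain. If $r\in P(N_i,M)$, then
$M\models\hd(r)$ and $N_{i+1}$ agrees with $M$ on $\hs(r)$. Thus,
(\ref{step}) holds. By (\ref{union}),
$G(\bigcup_i N_i)=\bigcup_i N_{i+1}$. So the union of the chain is
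closed and equals $M$. \qed
\end{proof}

The chain in the last paragraph is the canonical computation of
\cite{mnt03}. We will make no further use of computations.

\section{Mca-programs and normal programs}

A {\em normal program} $P$ consists of clauses
$c\lar a_1,\ldots,a_m,\n(b_1),\ldots,\n(b_n)$ built of atoms. Its
one-step operator is $T_P(M)=\hs(P(M))$, whose fixpoints are the
supported models. The reduct $P^M$ is formed as in Section~\ref{defs},
and $M$ is {\em stable} if it is the least model of $P^M$ \cite{gl88}.
The next statement is the classical unfounded-set test \cite{sz90}.

\begin{proposition}\label{normal}
The stable models of a normal program $P$ are its founded models.
\end{proposition}

\begin{proof}
Let $N\subseteq M$. By (\ref{key}), $N\models P^M$ if and only if
$\hs(P(N,M))\subseteq N$. For $N=M$, this shows that stable models are
models, so we may assume $M\models P$. Then $\hs(P(N,M))\subseteq M$,
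and so the subsets of $M$ that satisfy $P^M$ are exactly the closed
ones. \qed
\end{proof}

Let $\mca(P)$ be the result of replacing each atom $a$ in $P$ by
$1\{a\}$.

\begin{theorem}[Theorem 4 of \cite{mnt03}]
For every normal program $P$ and set of atoms $M$:
\begin{enumerate}
\item $\mca(P)$ is Horn exactly when $P$ is.
\item For Horn $P$, the program $\mca(P)$ has just one derivable model,
the least model of $P$.
\item $\tn_{\mca(P)}(M)=\{T_P(M)\}$.
\item $\mca(P)^M=\mca(P^M)$.
\item $P$ and $\mca(P)$ have the same models, supported models and
stable models.
\end{enumerate}
\end{theorem}

\begin{proof}
The translation preserves occurrences of $\n$, truth values of literals,
and head sets. This gives parts 1 and 4, and shows that the two programs
match. Part 5 follows by Theorem~\ref{main} and
Proposition~\ref{normal}. Horn programs are their own reducts, so part 2
is a case of part 5. Finally, $M'\in\tn_{\mca(P)}(M)$ says that $M'$ is
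contained in $T_P(M)$ and contains each of its atoms, which is part 3.
\qed
\end{proof}

\section{Mca-programs and NSS-programs}

We use the version of the language of \cite{nss99} adopted in
\cite{mnt03}. A {\em c-atom} $kXl$, with $X\subseteq\At$ finite and
$0\leq k\leq l\leq|X|$, is true in $M$ if $k\leq|M\cap X|\leq l$. It is
thus the conjunction of a lower and an upper bound. A {\em ca-program},
or {\em NSS-program}, $P$ consists of clauses
\begin{equation}\label{caclause}
r=\quad kXl\lar k_1X_1l_1,\ldots,k_mX_ml_m.
\end{equation}
Its {\em NSS-reduct} $P^M$ consists of the clauses
$1\{a\}\lar k_1X_1,\ldots,k_mX_m$, where $r\in P(M)$ and
$a\in M\cap\hs(r)$. A model $M$ of $P$ is {\em stable} if it is the
least model of $P^M$.

\begin{proposition}\label{nss}
The stable models of a ca-program $P$ are its founded models.
\end{proposition}

\begin{proof}
Let $N\subseteq M$. By (\ref{key}), a clause $r\in P(M)$ lies in
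$P(N,M)$ exactly when $N$ satisfies $k_1X_1,\ldots,k_mX_m$. So the heads
of the $N$-applicable clauses of $P^M$ are the mc-atoms $1\{a\}$ with
$a\in G_{P,M}(N)$. Once more, the subsets of $M$ that satisfy $P^M$ are
exactly the closed ones. \qed
\end{proof}

The translation $e_{\mca}$ replaces each clause (\ref{caclause}) by the
two clauses
\[
kX\lar B\qquad\mbox{and}\qquad\lar (l+1)X,\,B,
\]
where $B$ lists the literals $k_iX_i$ and $\n((l_i+1)X_i)$ for
$1\leq i\leq m$. An expression $(|Y|+1)Y$ is read as false. That is, we
omit the negative literal when $l_i=|X_i|$, and the constraint clause
when $l=|X|$.

In the other direction, if all $l_j\geq 1$, the translation $e_{\ca}$
replaces the clause (\ref{clause}) by $kX|X|\lar B'$, where $B'$ lists
the c-atoms $k_iX_i|X_i|$ and $0Y_j(l_j-1)$. Constraint clauses are not
translated in \cite{mnt03}; to cover them too, we fix an atom $a$ and
use the pair $1\{a\}1\lar B'$ and $0\{a\}0\lar B'$. If some $l_j=0$, the
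body is never true, and we replace the clause by the tautology
$0\emptyset 0\lar$.

This last case needs care. In \cite{mnt03} the tautology is $kX\lar kX$,
and any other is said to serve equally well. That is not correct. The
only stable model of $\{0\{a\}\lar\n(0\{a\})\}$ is $\emptyset$, whereas
the ca-program $\{0\{a\}1\lar 0\{a\}1\}$ also has the stable model
$\{a\}$. Choosing a tautology with an empty head set removes the
problem.

\begin{theorem}[Theorems 5 and 6 of \cite{mnt03}]
The translations $e_{\mca}$ and $e_{\ca}$ preserve the sets of models,
of supported models and of stable models of a program.
\end{theorem}

\begin{proof}
By Theorem~\ref{main} and Proposition~\ref{nss}, it is enough to check
that a program matches its translation. We do so clause by clause.

For $e_{\mca}$, the conjunction $B$ is classically equivalent to
$\bd(r)$, and the two new clauses together are equivalent to $r$. The
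first has the head set of $r$, and the second has an empty head set.

For $e_{\ca}$, let all $l_j\geq 1$, so that $B'$ is equivalent to
$\bd(r)$. If $r$ has a head, its image has an equivalent head and the
same head set. If $r$ is a constraint, then $r$ and the pair replacing
it both say that the body is false, so none of these clauses is
applicable in a model. Finally, if some $l_j=0$, both $r$ and its image
are tautologies; the former is never applicable, and the latter has an
empty head set. \qed
\end{proof}

In \cite{mnt03}, the supported models of a ca-program $P$ are defined to
be those of $e_{\mca}(P)$. The theorem shows that this agrees with the
definition in Section~\ref{defs}.

\section{Mca-programs and disjunctive programs}

A {\em disjunctive program} $P$ consists of clauses with heads
$c_1\vee\ldots\vee c_k$, $k\geq 1$, and with bodies as in normal
programs. A choice of nonempty sets $C_r\subseteq\hs(r)$, for $r\in P$,
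determines a {\em split program}
\[
S=\{c\lar\bd(r)\colon r\in P,\ c\in C_r\}.
\]
The {\em possible models} of $P$ are the stable models of its split
programs \cite{si94}. The translation $\mca_d$ replaces each head by
$1\{c_1,\ldots,c_k\}$ and each body atom $a$ by $1\{a\}$.

\begin{theorem}[Theorem 7 of \cite{mnt03}]
The possible models of a disjunctive program $P$ are the stable models
of $\mca_d(P)$.
\end{theorem}

\begin{proof}
The translation preserves head sets and the truth of heads and bodies,
so $P$ and $\mca_d(P)$ match. By Theorem~\ref{main} and
Proposition~\ref{normal}, it remains to show that $M$ is a founded model
of $P$ if and only if it is a founded model of some split program $S$.
For every $S$ and every $N\subseteq M$,
\begin{equation}\label{split}
G_{S,M}(N)=\bigcup_{r\in P(N,M)}(M\cap C_r)\ \subseteq\ G_{P,M}(N).
\end{equation}
Hence a set closed for $P$ is closed for $S$. Models of $S$ are models
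of $P$, so founded models of $S$ are founded models of $P$.

Conversely, let $M$ be a founded model of $P$. For $r\in P(M)$ take
$C_r=M\cap\hs(r)$, which is nonempty since $M\models P$. For the other
clauses take $C_r=\hs(r)$. Then $M\models S$ and equality holds in
(\ref{split}), so $M$ is a founded model of $S$. \qed
\end{proof}

\section{Discussion}

The proof saves work in two places. The first is the theory of Horn
programs. In view of (\ref{key}), our closed subsets of a model $M$ are
the $M$-maximal models of $P^M$ in \cite{lt06}, and Theorem~\ref{main}
could be deduced from Propositions 1--4 and 7 there. On that route one
proves that computations yield supported models, that the canonical
sequence is a computation, that it reaches a fixpoint, that it dominates
every other computation inside $M$, and that its result is the least
$M$-maximal model. This takes four inductions, which are transfinite
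because \cite{lt06} allows infinite atom sets. We bound an arbitrary
computation directly by a closed set. The supportedness argument and the
comparison of computations then drop out, and two one-line inductions
remain.

The second saving comes from stating the criterion with
$P(N)\cap P(M)$ in place of a reduct. It then has the same wording in
all four languages, and it is unaffected when a body is replaced by a
classically equivalent one. This is why the sections on the three other
formalisms contain no induction. Related uniform treatments are those of
Alviano and Faber \cite{af13}, who show that several semantics agree on
programs with convex atoms in bodies, and of Heyninck \cite{h24}, who
compares semantics of choice programs by means of nondeterministic
approximation operators on pairs of sets.

Finally, the proof of Theorem~\ref{main} uses only two properties of an
mc-atom: it is monotone, and its truth depends only on its finite atom
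set. The same proof therefore applies to the monotone abstract
constraint atoms of \cite{mnt08}, and in particular to lower-bound
weight atoms with non-negative weights.

\end{document}
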